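\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Forced linear damping: a short proof]{A short proof of linear damping
and modified scattering for the forced Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Zillinger states that the forced Euler equations, linearized around
a shear flow in a periodic channel, exhibit inviscid damping without scattering
to free transport. It also states that the first nonlinear correction is bounded
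in $H^{-1}$ but in no better Sobolev space. We give a short proof. Its main
ingredient is a pigeonhole argument: among three functions, each regular in
either Eulerian or Lagrangian coordinates, two share their coordinates, and both
derivatives of the nonlinearity can be placed on these two. The proof needs only
$H^r$ data with $r>1$, and it identifies the leading term of the correction.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A shear flow $(U(y),0)$ moves vorticity to small scales, and this makes the
velocity perturbation decay. The effect was found by Orr \cite{Orr} for Couette
flow and is now called \emph{inviscid damping}. It is usually proved by showing
that the vorticity stays regular in coordinates moving with the flow. The
following works form the background of this note.
\begin{itemize}
\item For monotone flows in a finite channel, linear damping and scattering are
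due to Zillinger \cite{Zil16} and to Wei, Zhang and Zhao \cite{WZZ}. Other
approaches are given in \cite{WZZhu,Jia}. The walls limit the regularity of the
scattering profile to about $H^{3/2}$ \cite{Zil16}.
\item Nonlinear damping in Gevrey classes was proved by Bedrossian and Masmoudi
\cite{BM}, and for channels with walls in \cite{IJ,MZ,HIZ}. Deng and Masmoudi
\cite{DM} showed instability below Gevrey $2$.
\item The velocity may converge even if the vorticity is unstable. Zillinger
\cite{Zil18} showed this for the forced linearized equations, and Deng and
Zillinger \cite{DZ} for a linear model of echo chains.
\end{itemize}
Our subject is the main theorem of \cite{Zil18}, Theorem 1.1 there, for which we
know of no proof other than the original one. The separate theorem of
\cite{Zil18} on the Navier--Stokes equations is not considered.

Let $I$ be a bounded interval. On $\T\times I$ we study
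\begin{equation}\label{eq:lin}
\dt\omega+L\omega=f,\qquad \omega(0)=\omega_0,\qquad
L=U\p_x-K,\quad K=U''\p_x\Delta^{-1}.
\end{equation}
Here $\Delta^{-1}$ is the Dirichlet inverse, $\phi=\Delta^{-1}\omega$ and
$v=\nabla^\perp\phi$. We write $\{a,b\}=\nabla^\perp a\cdot\nabla b=a_xb_y-a_yb_x$.
The $x$-average of $a$ is $\av a$, and $a_{\neq}=a-\av a$. For $s>0$, $H^{-s}$ is
the dual of $H^s_0$. We set
\[
T_ta(x,y)=a(x-tU(y),y),\qquad W(t)=T_{-t}\omega(t),\qquad
S(t,\tau)=T_{-t}e^{-(t-\tau)L}T_\tau .
\]
Thus $S$ solves the unforced problem in Lagrangian coordinates. As in
\cite{Zil18}, its stability is a hypothesis. We assume throughout that
$U\in C^3(\bar I)$, that $U$ and $U'$ have no zeros on $\bar I$, and that
\begin{equation}\label{eq:A}\tag{A}
\sup_{0\le\tau\le t}\|S(t,\tau)\|_{H^s\to H^s}<\infty
\qquad\text{for }-1\le s<\tfrac32 .
\end{equation}
For one forcing, whose definition involves negative times, we follow
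\cite{Zil18} in also using this bound backward in time:
\begin{equation}\label{eq:B}\tag{A$'$}
\sup_{t\ge0}\|S(0,t)\|_{H^s\to H^s}<\infty\qquad\text{for }1\le s<\tfrac32 .
\end{equation}
Remark \ref{rem:hyp} shows that for non-constant $U$ all of this follows from the
hypotheses of \cite{Zil18}.

We take $\av f=0$. Each of the two types of forcing in \cite{Zil18} has a periodic
version and a model version, and we treat all four.
\begin{itemize}
\item $f$ is \emph{resonant} if $F(t)=T_{-t}f(t)$ is periodic and continuous with
values in $H^1$, or if $F(t)=S(t,0)f_0$ with $f_0\in H^1$ (model case). We put
$\bar F=\lim_{t\to\infty}\frac1t\int_0^tF\,d\tau$.
\item $f$ is \emph{stationary} if $f\in H^1_{loc}(\R_+;H^1)$ is periodic and
non-degenerate, or if $f(t)=S(0,-t)f_0$ with $f_0\in L^2$ (model case).
\end{itemize}
A forcing of period $2\pi/\lambda$ has an expansion
\begin{equation}\label{eq:modes}
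f=\sum_{n\in\mathbb Z,\ k\ne0}f_{nk}(y)e^{ik(x-c_{nk}t)},\qquad c_{nk}=\lambda n/k .
\end{equation}
It is \emph{non-degenerate} if $|U-c_{nk}|\ge\delta>0$ on $I$ whenever
$f_{nk}\neq0$. This is the lower bound on $|U|$ after the Galilean reduction in
\cite[Section 3]{Zil18}, and it always holds for time-independent forcing $f=f_0$.
Given $f_0$, we write $g=U^{-1}\p_x^{-1}f_0$.

\subsection{Main results}
Lower bounds in the following statement are meant for large $t$.

\begin{thm}\label{thm:main}
Let $\omega$ solve \eqref{eq:lin} with $\omega_0\in L^2$ and $\av{\omega_0}=0$.
\begin{enumerate}
\item Let $f$ be resonant. Then $v(t)$ is bounded in $L^2$ and tends weakly to
$0$, and $W(t)/t\to\bar F$ in $L^2$. If $\bar F\ne0$, which in the model case means
$f_0\neq0$, then
\[
\|W(t)\|_{H^s}\gtrsim t\quad(s\in\R),\qquad
\|\omega(t)\|_{H^s}\gtrsim t^{1+s}\quad(-1\le s\le0).
\]

\item Let $f\neq0$ be stationary. Then $\omega(t)=T_t\omega_1(t)+\omega_2(t)$, where
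$\omega_1,\omega_2$ are bounded in $L^2$ and $\omega_1(t)\to\omega_1^\infty$ in $L^2$.
In the model case and for $f=f_0$, also $\omega_2(t)\to\omega_2^\infty$ in $L^2$.
For periodic $f$, $\omega_2$ is periodic. Moreover:
\begin{itemize}
\item $\omega(t)-\omega_2(t)\to0$ in $H^s$ for every $s<0$, which for $s=-1$ is
inviscid damping;
\item $\limsup_{t\to\infty}t^{-s}\|W(t)\|_{H^s}>0$ for $0<s\le1$;
\item $W(t)$ has no limit in $L^2$, and neither has $\omega(t)$ unless
$\omega_0=\omega_2(0)$.
\end{itemize}

\item Let $f=f_0$, or let $f(t)=S(0,-t)f_0$ and assume \eqref{eq:B}. Suppose that
$\omega_0,g\in H^r$ for some $r>1$. With $\phi_2=\Delta^{-1}\omega_2$, define
\[
\Sigma(t)=\int_0^tS(t,\tau)T_{-\tau}\{\phi,\omega\}(\tau)\,d\tau,\qquad
M(t,y)=\int_0^t\av{\{\phi_2,\omega_2\}}\,d\tau .
\]
Then $\Sigma-M$ is bounded and weakly convergent in $H^{-1}$. If
\begin{equation}\label{eq:overlap}
\av{|\phi_2^\infty|^2}\,\av{|\omega_1^\infty|^2}\not\equiv0,\qquad
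\phi_2^\infty=\Delta^{-1}\omega_2^\infty,
\end{equation}
then $\|\Sigma_{\neq}(t)\|_{H^s}\gtrsim t^{1+s}$ for $-1\le s\le0$. In particular,
$\Sigma$ and $\Sigma-M$ are then unbounded in every $H^s$ with $s>-1$.
\end{enumerate}
\end{thm}

\begin{rem}[The statement]\label{rem:statement}
Part (3) asks for less regularity than \cite{Zil18}, where $\omega_0$, $g$ and
their $x$-derivatives lie in $H^{3/2}\cap W^{1,\infty}$. We have also written out
three conventions that appear in the text of \cite{Zil18} but not in its Theorem
1.1. Without them that statement is false already for Couette flow, as Section
\ref{sec:couette} shows.
\begin{itemize}
\item Averages in $x$ are discarded there. In particular, the proof of
\cite[Proposition 3.2]{Zil18} assumes for its term $II$ that
$\av{\{\phi_2,\omega_2\}}=0$, so that $M=0$. We allow any $M$. In parts (1) and (2)
a non-zero $\av{\omega_0}$ is a steady solution and can simply be added.
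\item A periodic stationary forcing is studied there mode by mode, each mode in
the frame moving with speed $c_{nk}$. In that frame the corresponding mode of our
$\omega_2$ is constant. In a fixed frame, $\omega$ approaches a periodic orbit.
\item Instability is asserted for non-trivial or general data. We state the
conditions explicitly. For $f_0\ne0$, condition \eqref{eq:overlap} fails only for
$\omega_0$ in a proper closed affine subspace, by Lemma \ref{lem:scatter}.
\end{itemize}
\end{rem}

\begin{rem}[The proof]
Most of the work in \cite{Zil18} concerns part (3). It involves four integrations
by parts in time, a decomposition into three frequency regions, a second time
derivative of $\omega_1$, a decay hypothesis on $\dt S$, and logarithmic bounds on
$\|\nabla\omega_j\|_{L^\infty}$ quoted from other papers. We replace these by one
ansatz, whose error is integrable by H\"older's inequality (Lemma
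\ref{lem:bracket}) and the Dirichlet energy estimate (Lemma \ref{lem:mix}).

From \cite{Zil18} we take the splitting of $\omega$, its formula in the model case,
and the idea of working in a sum space. The leading term of our ansatz also occurs
there, as a boundary term in time. The ansatz is a normal form in the spirit of
\cite{Shatah}. Estimate \eqref{eq:mix} is standard \cite{LZ,Zil16}, and expansions
of the stream function into a sheared part and wall terms appear in
\cite{Zil16,Jia}. We also use Cook's method \cite{Cook} and Howard's substitution
\cite{Howard}. No result of these papers is needed: we rely only on Sobolev and
Hardy inequalities, interpolation, and the standard theory of the Dirichlet
problem.
\end{rem}

\subsection{Organization of the Article}
\begin{itemize}
\item Section \ref{sec:couette} explains the ansatz for Couette flow and gives the
examples behind Remark \ref{rem:statement}. The proof does not depend on it.
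\item Section \ref{sec:lin} proves parts (1) and (2) of the theorem, and Section
\ref{sec:cons} proves part (3).
\end{itemize}

\section{Model Case: Couette Flow}\label{sec:couette}

Let $U(y)=y$ on $I=(1,2)$, so that $S$ is the identity. For $f=f_0$ we have
$\omega_2=g$ and $\omega_1=\omega_0-g$. The largest term in the integrand of
$\Sigma$ is $\{T_{-t}\phi_2,\omega_1\}$, which has size $t$ in $L^2$. It is a time
derivative:
\[
\{T_{-t}\phi_2,\omega_1\}=\dt\{T_{-t}\chi,\omega_1\},\qquad
\chi=y^{-1}\p_x^{-1}\phi_2 .
\]
The primitive is bounded in $H^{-1}$ by
$\|\chi\|_{L^\infty}\|\nabla\omega_1\|_{L^2}$. Proposition \ref{prop:cons} will
show that for every $U$ this primitive equals $\Sigma-M$ up to a strongly
convergent remainder.

The following examples account for the form of Theorem \ref{thm:main}.
\begin{enumerate}
\item[(a)] If $F=\cos t\cos x$ and $\omega_0=0$, then $W=\sin t\cos x$ is bounded.
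So the condition $\bar F\neq0$ cannot be dropped.

\item[(b)] The non-degenerate forcing $f=(3-y)\sin(x-3t)$ has the solution
$\omega=\cos(x-3t)$, which has no weak limit in a fixed frame.

\item[(c)] Let $0\ne a\in C_c^\infty(I)$ and $\phi=a(y)\cos(x+y)$. Then
$\omega=\Delta\phi$ is a steady solution for $f=y\p_x\omega$, and
\[
\av\Sigma=M=t\,\p_y^2\av{\phi_x\phi_y}=\tfrac t2(a^2)'' .
\]
So $M$ has to be subtracted. If instead $\phi=a(y)\cos x$, then $M=0$ and
$\Sigma=(T_{-t}-1)y^{-1}\p_x^{-1}\{\phi,\omega\}$ is bounded in $L^2$. So
\eqref{eq:overlap} cannot be dropped.

\item[(d)] For $f=0$, changing $\omega_0=\cos x$ to $1+\cos x$ adds
$t(y-\frac32)\sin x$ to $\Sigma$. So part (3) needs $\av{\omega_0}=0$.

\item[(e)] Part (3), like its counterpart in \cite{Zil18}, concerns one profile
$f_0$. A non-degenerate profile traveling with speed $c$ is covered by passing to
$U-c$. For two speeds the conclusion can fail. Put $z=y-\frac32$ and
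\[
\omega=a(y)\cos x+\cos(x-3t),\qquad a'=\operatorname{sgn}z/|\log|z|| .
\]
Here $a\in H^{3/2}\cap W^{1,\infty}$, since $a'$ is the trace of the locally $H^1$
function $\cos\vartheta/|\log\varrho|$ (in polar coordinates). The forcing
$(\dt+y\p_x)\omega$ is periodic and non-degenerate. Up to terms bounded in $L^2$,
the coefficient of $e^{2ix}$ in $\Sigma$ is $(ba'+m)(e^{2itz}-1)/(8z)$, where
$b=(\p_y^2-1)^{-1}1<0$ and $m$ is Lipschitz. Its integral against a cutoff at $z=0$
grows like $\log\log t$.
\end{enumerate}

\section{The Forced Linear Euler Equations}\label{sec:lin}

The shear $T_t$ preserves all Lebesgue norms and commutes with $\p_x$ and with
multiplication by functions of $y$. It also satisfies
$T_t\{a,b\}=\{T_ta,T_tb\}$. We measure stream functions in the sum norm
\[
\|u\|_{X_t}=\inf\{\|p\|_{H^1}+\|q\|_{H^1}:u=T_tp+q\}.
\]
Clearly $\|u\|_{L^2}\le\|u\|_{X_t}\le\|u\|_{H^1}$ and
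$\|U''u\|_{X_t}\lesssim\|u\|_{X_t}$. This norm controls a full derivative, and yet
the stream function decays in it at an integrable rate.

\begin{lem}\label{lem:mix}
Let $\av a=0$ and $t\in\R$. Then
\begin{align}
\|T_ta\|_{H^{-1}}+\|\p_xT_ta\|_{H^{-1}}&\lesssim(1+|t|)^{-s}\|a\|_{H^s},
&&0\le s\le1,\label{eq:mix}\\
\|\Delta^{-1}T_ta\|_{X_t}+\|\p_x\Delta^{-1}T_ta\|_{X_t}
&\lesssim(1+|t|)^{-r}\|a\|_{H^r},&&1\le r\le2.\label{eq:sum}
\end{align}
Moreover, $T_ta\rightharpoonup0$ in $L^2$ as $|t|\to\infty$ if $a\in L^2$.
\end{lem}

\begin{proof}
Since $\p_x^{-1}$ is bounded, it is enough to estimate the terms containing
$\p_x$. Both bounds are clear for $|t|\le1$, so let $|t|\ge1$. The identity
\begin{equation}\label{eq:chain}
tU'\p_xT_ta=T_t\p_ya-\p_yT_ta
\end{equation}
gives \eqref{eq:mix} for $s=1$. The case $s=0$ is trivial, and the other cases
follow by interpolation. Weak convergence follows by density.

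For \eqref{eq:sum}, put $p=(tU')^{-2}\p_x^{-1}a$ and $q=\p_x\Delta^{-1}T_ta-T_tp$.
Then $\|p\|_{H^1}\lesssim t^{-2}\|a\|_{H^1}$. Applying \eqref{eq:chain} to $p$ and
to $a/(tU')$, we find
\[
\Delta q=t^{-1}T_t\p_y(a/U')-\nabla\cdot T_t\nabla p .
\]
By \eqref{eq:mix} with $s=r-1$, it follows that
$\|\Delta q\|_{H^{-1}}\lesssim|t|^{-r}\|a\|_{H^r}$. On each wall $q$ is a translate
of $-p$, so its trace is bounded in $H^{1/2}$ by $C\|p\|_{H^1}$. The energy
estimate for the Dirichlet problem now gives
$\|q\|_{H^1}\lesssim|t|^{-r}\|a\|_{H^r}$.
\end{proof}

\begin{lem}\label{lem:scatter}
The operators $S(t,\tau)$ are bounded on $L^2$ uniformly in $t,\tau\in\R$. The
strong limits $S(\infty,\tau)$ and $S(0,\pm\infty)$ exist on $L^2$ and are
injective, and $S(\infty,0)$ is invertible. For $0\le\tau\le t$,
\begin{equation}\label{eq:late}
\|S(t,\tau)u-u\|_{L^2}\lesssim(1+\tau)^{-1/2}\|u\|_{H^1}.
\end{equation}
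\end{lem}

\begin{proof}
The reflection $x\mapsto-x$ conjugates $S(t,\tau)$ to $S(-t,-\tau)$. Hence the
$L^2$ norm of $S(t,\tau)$ equals that of $S(|t-\tau|,0)$, which is bounded by
\eqref{eq:A}. With $K_t=T_{-t}KT_t$ we have
\[
\dt S(t,\tau)=K_tS(t,\tau),\qquad\p_\tau S(t,\tau)=-S(t,\tau)K_\tau,
\]
and \eqref{eq:sum} gives $\|K_tu\|_{L^2}\lesssim(1+|t|)^{-r}\|u\|_{H^r}$. For
$u\in H^{5/4}$, therefore, $\dt S(t,0)u$ is integrable in $L^2$ over $\R_+$ and
$\p_\tau S(0,\tau)u$ is integrable over $\R$. By density and the group law, all the
limits exist. They are injective because $\|S(t,\tau)u\|_{L^2}\simeq\|u\|_{L^2}$,
and $S(0,\infty)$ is the inverse of $S(\infty,0)$. Finally, integrating the second
equation gives $\|S(t,\tau)u-u\|_{L^2}\lesssim(1+\tau)^{-1}\|u\|_{H^2}$.
Interpolation with the $L^2$ bound yields \eqref{eq:late}.
\end{proof}

\begin{lem}\label{lem:inv}
Let $V=U-c$ satisfy $|V|\ge\delta$, and let $u\in L^2$ with $\av u=0$. Define
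\begin{equation}\label{eq:R}
R_cu=V^{-1}\p_x^{-1}u+U''\xi,\qquad\text{where }\xi\in H^1_0,\quad
\nabla\cdot(V^2\nabla\xi)=\p_x^{-1}u .
\end{equation}
Then $(L-c\p_x)R_cu=u$ and $\|\xi\|_{H^1}\lesssim\delta^{-2}\|u\|_{H^{-1}}$. The
operator $R_c$ preserves Fourier modes in $x$. Its norms on $L^2$ and $H^1$ are
bounded in terms of $U$ and $\delta$.
\end{lem}

\begin{proof}
The Lax--Milgram lemma gives $\xi$ and the bounds. We have
$\Delta(V\xi)=V^{-1}\nabla\cdot(V^2\nabla\xi)+U''\xi=R_cu$, and hence
$(L-c\p_x)R_cu=\p_x(VR_cu-U''V\xi)=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
The function $F$ is bounded in $H^1$, and $\bar F=S(\infty,0)f_0$ in the model case.
By Duhamel's formula and \eqref{eq:late},
\[
W(t)=S(t,0)\omega_0+\int_0^tS(t,\tau)F(\tau)\,d\tau=t\bar F+o(t)\quad\text{in }L^2 .
\]
If $\bar F\neq0$, choose $\theta\in C_c^\infty$ with $\int\bar F\theta\ne0$. Then
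$t\lesssim|\int W\theta|=|\int\omega\,T_t\theta|$. This gives both lower bounds,
since $\|T_t\theta\|_{H^{-s}}\lesssim t^{-s}$ for $-1\le s\le0$.

By \eqref{eq:A}, the Duhamel integral is bounded in $H^1$ by
$Ct\sup\|F\|_{H^1}$. So \eqref{eq:mix} gives
\begin{equation}\label{eq:v}
\|v(t)\|_{L^2}\lesssim\|\omega(t)\|_{H^{-1}}
\lesssim\|\omega_0\|_{L^2}+\sup_{\tau\ge0}\|F(\tau)\|_{H^1}.
\end{equation}
If $\omega_0$ and $F$ are bounded in $H^{5/4}$, then \eqref{eq:A} and \eqref{eq:sum}
give $\|\phi(t)\|_{L^2}\lesssim t^{-1/4}$. Our data are limits of such data in the
norms on the right of \eqref{eq:v}: smooth $\omega_0$, and smooth either the
periodic function $F$ or the profile $f_0$. Hence $\phi(t)\to0$ in $L^2$. As $v$ is
bounded, $v(t)\rightharpoonup0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
We first find a particular solution $\omega_2$ of $(\dt+L)\omega_2=f$. In the model
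case take
\[
\omega_2(t)=S(0,-t)g=e^{-tL}T_{-t}g .
\]
Then $(\dt+L)\omega_2=e^{-tL}T_{-t}U\p_xg=f$, and $\omega_2$ has a non-zero limit by
Lemma \ref{lem:scatter}. In the periodic case apply $R_{c_{nk}}$ to each term of
\eqref{eq:modes}. By Lemma \ref{lem:inv} and Plancherel's theorem, the series
converges in $H^1_{loc}(\R_+;H^1)$ to a non-zero periodic solution. For $f=f_0$ this
solution is $R_0f_0$. In all cases $\omega_2$ has precompact range in $L^2$, and
$\limsup\|\omega_2(t)\|_{H^{-1}}>0$.

The difference $\omega-\omega_2$ solves the unforced equation. It therefore equals
$T_t\omega_1$ with $\omega_1(t)=S(t,0)(\omega_0-\omega_2(0))$. By Lemma
\ref{lem:scatter}, $\omega_1$ converges in $L^2$, and its limit vanishes only if
$\omega_0=\omega_2(0)$.

By Lemma \ref{lem:mix} and precompactness, $T_t\omega_1$ and $T_{-t}\omega_2$ tend
weakly to $0$ in $L^2$. Rellich's theorem gives $\omega-\omega_2\to0$ in $H^s$ for
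$s<0$. If $W$ converged in $L^2$, then $T_{-t}\omega_2=W-\omega_1$ would tend to $0$
in norm, which it does not. If $\omega$ converged, then
$T_t\omega_1=\omega-\omega_2$ would be precompact, so $\omega_1^\infty=0$. Finally,
\eqref{eq:mix} gives
\[
t^{-s}\|W(t)\|_{H^s}\gtrsim\|\omega(t)\|_{H^{-1}}=\|\omega_2(t)\|_{H^{-1}}+o(1).
\qedhere
\]
\end{proof}

\subsection{Consistency}\label{sec:cons}

A derivative taken in the wrong coordinates costs a factor $t$. The next lemma
shows that this loss can always be avoided. Let
\[
\|u\|_{Y_t}=\|u\|_{H^{-1}}+\|T_{-t}u\|_{H^{-1}} .
\]

\begin{lem}\label{lem:bracket}
For $r>1$, uniformly in $t$,
\[
\|\{a,b\}\|_{Y_t}+\|\{T_ta,b\}\|_{Y_t}\lesssim\|a\|_{H^r}\|b\|_{X_t}.
\]
\end{lem}

\begin{proof}
By duality and the definition of $X_t$, it suffices to show that
\[
\Big|\int\{T_{t_1}u_1,T_{t_2}u_2\}\,T_{t_3}u_3\Big|
\lesssim\|u_1\|_{H^r}\|u_2\|_{H^1}\|u_3\|_{H^1}
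\]
for all $t_1,t_2,t_3\in\{0,t\}$ and smooth $u_j$, with $u_3$ compactly supported.
Integration by parts shows that the integral is invariant under cyclic
permutations of its three entries. Two of the three times agree, say $t_i=t_j$. If
$l$ is the third index, the integral therefore equals
\[
\pm\int T_{t_i}\{u_i,u_j\}\;T_{t_l}u_l .
\]
No derivative now falls on a shear, and shears preserve Lebesgue norms. If $l=1$,
apply H\"older's inequality with $H^r\subset L^\infty$. Otherwise use that
$H^r\subset W^{1,m}$ for some $m>2$, and that $H^1\subset L^{2m/(m-2)}$.
\end{proof}

\begin{prop}\label{prop:cons}
In the setting of Theorem \ref{thm:main} (3), $\omega_1$ and $\omega_2$ converge in
$H^1$. With $\chi=U^{-1}\p_x^{-1}\phi_2$, the function
\[
\rho(t)=\Sigma(t)-M(t)-\{T_{-t}\chi(t),\omega_1(t)\}
\]
is bounded in $H^{-1}$ and converges strongly in that space.
\end{prop}

\begin{proof}
We may assume $1<r<\frac32$. Put $h=T_t\omega_1$ and $\phi_1=\Delta^{-1}h$, so that
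$\omega=h+\omega_2$ and $\phi=\phi_1+\phi_2$. Dots denote time derivatives.

\smallskip
\underline{Linear bounds.} We claim that
\begin{equation}\label{eq:bounds}
\begin{gathered}
\|\omega_1\|_{H^r}+\|\omega_2\|_{H^r}\lesssim1,\\
\|\phi_1\|_{X_t}+\|\p_x\phi_1\|_{X_t}+\|\dot\omega_2\|_{X_t}\lesssim(1+t)^{-r}.
\end{gathered}
\end{equation}
If $f=f_0$, then $\omega_2=g+U''\xi$ is constant in time, with
$\xi=\phi_2/U\in H^3\cap H^1_0$, and it lies in $H^r$.\footnote{This is evident if
$U\in C^4$. For $U\in C^3$, write $S(t,0)e^{ix}-e^{ix}=itU''b_t(y)e^{ix}$, where
$b_te^{ix}=\frac1t\int_0^tT_{-\tau}\Delta^{-1}T_\tau S(\tau,0)e^{ix}d\tau$. Then
$U''b_t\in H^r$ by \eqref{eq:A}. As $t\to0$, $b_t$ tends in $H^3\cap H^1_0(I)$ to
$(\p_y^2-1)^{-1}1$, whose only zeros are simple ones at the endpoints. For small
$t$, Hardy's inequality thus gives $\xi/b_t\in H^2$. Since $H^r$ is an algebra,
$U''\xi\in H^r$.}
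In the model case, \eqref{eq:B} also holds for $S(0,-t)$ by reflection, and this
bounds $\omega_2$ in $H^r$. By \eqref{eq:sum} we can write $KT_{-t}g=T_{-t}p+q$ with
$\|p\|_{H^1}+\|q\|_{H^1}\lesssim(1+t)^{-r}$. Hence
\[
\dot\omega_2=e^{-tL}KT_{-t}g=S(0,-t)p+T_tS(t,0)q
\]
obeys the stated bound. In both cases the bounds on $\omega_1$ and $\phi_1$ now
follow from \eqref{eq:A} and \eqref{eq:sum}.

By interpolation, $\omega_1$ and $\omega_2$ converge in $H^1$. By elliptic
regularity, $\phi_2$ is bounded in $H^{2+r}\subset W^{2,\infty}$, and
\begin{equation}\label{eq:chi}
\|\chi\|_{H^3}+\|\chi\|_{W^{2,\infty}}\lesssim1,\qquad
\|\dot\phi_2\|_{H^1}+\|\dot\chi\|_{H^1}\lesssim\|\dot\omega_2\|_{L^2}\lesssim(1+t)^{-r}.
\end{equation}

\underline{The ansatz.} Let $N=\{\phi_2,\omega_2\}$ and
\[
\sigma_*=M+R_0N_{\neq}+\{\chi,h\}.
\]
The operator $D=\dt+U\p_x=T_t\dt T_{-t}$ obeys the Leibniz rule on brackets,
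because $T_t$ preserves them. We have $\dt+L=D-K$, $D\chi=\phi_2+\dot\chi$ and
$Dh=U''\p_x\phi_1$. It follows that $(\dt+L)\sigma_*=\{\phi,\omega\}-e$, where
\begin{equation}\label{eq:e}
e=\{\phi_1,h\}+\{\phi_1,\omega_2\}-\{\dot\chi,h\}-\{\chi,U''\p_x\phi_1\}
-R_0\dot N_{\neq}+K\{\chi,h\}.
\end{equation}
To justify this computation, note that $K_t$ is bounded and strongly continuous on
$H^1$. Hence $\omega_1,\omega_2\in C^1_tH^1$ and $T_{-t}\sigma_*\in C^1_tL^2$.

\smallskip
\underline{The error.} We show that
\begin{equation}\label{eq:err}
\|T_{-t}e(t)\|_{H^{-1}}\lesssim(1+t)^{-r}.
\end{equation}
By Lemma \ref{lem:bracket}, \eqref{eq:bounds} and \eqref{eq:chi}, the first four
terms of \eqref{eq:e} are $O((1+t)^{-r})$ in $Y_t$. So is
$\dot N=\{\dot\phi_2,\omega_2\}+\{\phi_2,\dot\omega_2\}$. This controls the fifth
term, since \eqref{eq:R} gives $\|T_{-t}R_0u\|_{H^{-1}}\lesssim\|u\|_{Y_t}$.

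For the last term, let $B=\nabla^\perp\chi$ and $A=\nabla B+(\nabla B)^T$. As
$\nabla\cdot B=0$, the product rule gives
\[
\Delta\{\chi,\phi_1\}=\{\chi,h\}+\nabla\cdot(A\nabla\phi_1).
\]
Both $\chi$ and $\phi_1$ vanish on the walls, and hence so does $\{\chi,\phi_1\}$.
Therefore
\[
K\{\chi,h\}=U''\big(\{\p_x\chi,\phi_1\}+\{\chi,\p_x\phi_1\}-\p_xw\big),\qquad
w=\Delta^{-1}\nabla\cdot(A\nabla\phi_1).
\]
Lemma \ref{lem:bracket} again bounds the two brackets. Since $A$ is bounded, two
applications of \eqref{eq:mix} give
\[
\|\p_xT_{-t}w\|_{H^{-1}}\lesssim\frac{\|w\|_{H^1}}{1+t}
\lesssim\frac{\|h\|_{H^{-1}}}{1+t}\lesssim(1+t)^{-2}.
\]
This proves \eqref{eq:err}.

\smallskip
\underline{Conclusion.} Duhamel's formula for $\sigma_*$ reads
\[
\rho(t)=T_{-t}R_0N_{\neq}(t)-S(t,0)\sigma_*(0)
+\int_0^tS(t,\tau)T_{-\tau}e(\tau)\,d\tau .
\]
Since $N$ converges in $L^2$, the first term tends to $0$ weakly in $L^2$ and so
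strongly in $H^{-1}$. The second term converges by Lemma \ref{lem:scatter}, and so
does the integrand for each $\tau$. By \eqref{eq:A}, \eqref{eq:err} and dominated
convergence, the integral is bounded and converges in $H^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
It remains to examine $Q=\{T_{-t}\chi,\omega_1\}$. For $\zeta\in C_c^\infty$ we have
$\int Q\zeta=\int T_{-t}\chi\,\{\omega_1,\zeta\}$. Hence
$\|Q\|_{H^{-1}}\le\|\chi\|_{L^\infty}\|\omega_1\|_{H^1}\lesssim1$. Moreover
$\int Q\zeta\to0$, because $T_{-t}\chi\rightharpoonup0$ and $\{\omega_1,\zeta\}$
converges in $L^2$. So $\Sigma-M=Q+\rho$ is bounded and weakly convergent in
$H^{-1}$.

Now assume \eqref{eq:overlap}. As the functions are real, there are $k,l\ge1$ such
that the Fourier coefficients in $x$ satisfy
$\hat\phi_2^\infty(k,\cdot)\,\hat\omega_1^\infty(l,\cdot)\not\equiv0$. For
$\theta\in C_c^\infty(I)$ put
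\[
\zeta_t=t^{-1}\theta(y)e^{-ilx}\,T_{-t}e^{-ikx}.
\]
Then $\av{\zeta_t}=0$ and $\|\zeta_t\|_{H^{-s}}\lesssim t^{-1-s}$ for $-1\le s\le0$.
In particular $\zeta_t\rightharpoonup0$ in $H^1_0$, so $\int\rho\,\zeta_t\to0$. By
the chain rule,
\[
Q=-t\,\frac{U'}{U}\,(T_{-t}\phi_2)\,\p_x\omega_1+O(1)\quad\text{in }L^2 .
\]
By Lemma \ref{lem:mix},
$T_{-t}(e^{-ikx}\phi_2)\rightharpoonup\hat\phi_2^\infty(k,\cdot)$, while
$\p_x\omega_1$ converges in $L^2$. Thus
\[
\int\Sigma_{\neq}\,\zeta_t\longrightarrow
-2\pi il\int_I\frac{U'}{U}\,\theta\,\hat\phi_2^\infty(k,y)\,\hat\omega_1^\infty(l,y)\,dy .
\]
The limit is non-zero for a suitable $\theta$. Hence
$\|\Sigma_{\neq}(t)\|_{H^s}\gtrsim t^{1+s}$.
\end{proof}

\begin{rem}[The hypotheses of \cite{Zil18}]\label{rem:hyp}
That paper takes $U\in C^3$ with $|U|$ bounded above and below, and it imposes
three conditions. The first contains \eqref{eq:A}. The third is a conjugation
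identity that is built into the definition of $S$. The second is
\[
\|K_tu\|_{H^s}\lesssim(1+|t|)^{-\gamma}\|u\|_{H^{s+\gamma}},\qquad
|s|<3,\quad 0<\gamma\le2 .
\]
In its place we have used $U'\ne0$ and, once, \eqref{eq:B}. Both are used in
\cite{Zil18} as well: $z=U(y)$ is a coordinate in the proof of its Proposition 3.2,
and \eqref{eq:B} is invoked after its Definition 3.2.

Both also follow from the second condition unless $U$ is constant, in which case
there is no damping. In fact, in the full range stated, that condition forces
$U''=0$ and hence $S=\mathrm{Id}$, which is why we avoid it. Suppose that
$U''\not\equiv0$, and let $\theta\ge0$ be a bump supported in an interval where
$U'U''\ne0$. By the maximum principle, $b=(\p_y^2-1)^{-1}(U''\theta)$ has a simple
zero at an endpoint $y_0$ of $I$. Pair $T_tK_t(ae^{ix})$ with $\theta e^{-ix}$,
integrate by parts once, and use the condition with $s=1$, $\gamma=2$. This gives
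\[
\Big|\int_Ie^{-itU}ab\,dy\Big|\lesssim t^{-3}\|a\|_{H^3(I)} .
\]
Let $a$ be a bump of width $\varepsilon$ centered at $y_0$. If $U'(y_0)\ne0$ and
$\varepsilon$ is small and fixed, the left side has exact order $t^{-2}$. If
$U'(y_0)=0$ and $\varepsilon=ct^{-1/2}$ with $c$ small, the two sides have orders
$t^{-1}$ and $t^{-7/4}$. Either case is a contradiction.
\end{rem}

\begin{thebibliography}{WZZ18b}

\bibitem[BM15]{BM} J.~Bedrossian and N.~Masmoudi, \emph{Inviscid damping and the
asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math.
IH\'ES 122 (2015), 195--300.

\bibitem[Coo57]{Cook} J.~M. Cook, \emph{Convergence to the M{\o}ller wave-matrix},
J. Math. and Phys. 36 (1957), 82--87.

\bibitem[DM23]{DM} Y.~Deng and N.~Masmoudi, \emph{Long-time instability of the
Couette flow in low Gevrey spaces}, Comm. Pure Appl. Math. 76 (2023).

\bibitem[DZ19]{DZ} Y.~Deng and C.~Zillinger, \emph{Echo chains as a linear
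mechanism: norm inflation, modified exponents and asymptotics}, arXiv:1910.12914.

\bibitem[HIZ26]{HIZ} S.~He, S.~Iyer and W.~Zhao, \emph{Nonlinear inviscid damping
of Couette flow with vorticity perturbations supported up to the boundary},
arXiv:2610.29975.

\bibitem[How61]{Howard} L.~N. Howard, \emph{Note on a paper of John W. Miles},
J. Fluid Mech. 10 (1961), 509--512.

\bibitem[IJ20]{IJ} A.~D. Ionescu and H.~Jia, \emph{Nonlinear inviscid damping near
monotonic shear flows}, arXiv:2001.03087.

\bibitem[Jia19]{Jia} H.~Jia, \emph{Linear inviscid damping near monotone shear
flows}, arXiv:1902.06849.

\bibitem[LZ11]{LZ} Z.~Lin and C.~Zeng, \emph{Inviscid dynamical structures near
Couette flow}, Arch. Ration. Mech. Anal. 200 (2011), 1075--1097.

\bibitem[MZ20]{MZ} N.~Masmoudi and W.~Zhao, \emph{Nonlinear inviscid damping for a
class of monotone shear flows in finite channel}, arXiv:2001.08564.

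\bibitem[Orr07]{Orr} W.~M'F. Orr, \emph{The stability or instability of the steady
motions of a perfect liquid and of a viscous liquid}, Proc. Roy. Irish Acad. A 27
(1907).

\bibitem[Sha85]{Shatah} J.~Shatah, \emph{Normal forms and quadratic nonlinear
Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem[WZZ18a]{WZZ} D.~Wei, Z.~Zhang and W.~Zhao, \emph{Linear inviscid damping
for a class of monotone shear flow in Sobolev spaces}, Comm. Pure Appl. Math. 71
(2018), 617--687.

\bibitem[WZZ18b]{WZZhu} D.~Wei, Z.~Zhang and H.~Zhu, \emph{Linear inviscid damping
for the $\beta$-plane equation}, arXiv:1809.03065.

\bibitem[Zil16]{Zil16} C.~Zillinger, \emph{Linear inviscid damping for monotone
shear flows in a finite periodic channel, boundary effects, blow-up and critical
Sobolev regularity}, Arch. Ration. Mech. Anal. 221 (2016), 1449--1509.

\bibitem[Zil18]{Zil18} C.~Zillinger, \emph{On the forced Euler and Navier--Stokes
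equations: linear damping and modified scattering}, arXiv:1809.01729. All comments
refer to the arXiv text of September 2018.

\end{thebibliography}
\end{document}
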